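\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsubsection}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{construction}[subsubsection]{Construction}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Prism}{\mathbf{\Delta}}
\newcommand{\syn}{\mathrm{syn}}
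\newcommand{\et}{\text{\rm\'et}}
\newcommand{\Gsyn}{\Gamma_{\mathrm{syn}}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\FFG}{\mathrm{FFG}}
\newcommand{\FFGt}{\mathrm{FFG}^{\mathrm{tr}}}
\newcommand{\FFGa}{\mathrm{FFG}^{\mathrm{ab}}}
\newcommand{\Pf}{\mathrm{Perf}_{\{0,1\}}}
\newcommand{\Vb}{\mathrm{Vect}_{\{0,1\}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Map}{\on{Map}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\RHom}{\on{RHom}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\Lie}{\on{Lie}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Spec}{\on{Spec}}
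\newcommand{\Fil}{\on{Fil}}
\newcommand{\gr}{\on{gr}}
\newcommand{\fib}{\on{fib}}
\newcommand{\cofib}{\on{cofib}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Aff}{\mathrm{Aff}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Finite flat group schemes and $F$-gauges over arbitrary derived bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Madapusi and Mondal classify finite locally free commutative group schemes of $p$-power order over a classical $p$-adic formal scheme by perfect $F$-gauges. We remove both hypotheses on the base, and obtain a classification over every derived scheme and every derived formal scheme. Over a derived base the group law has to be defined on symmetric powers, and away from $p$ the $F$-gauge is glued to a local system. We also settle the more obvious formulation in terms of abelian group objects: it holds over all $n$-truncated $p$-nilpotent rings exactly when $n\le 2p-4$.
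\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article extends the classification of finite flat group schemes by $F$-gauges to bases that need be neither classical nor $p$-adic.

\subsection{Classification by group schemes with traces}

Fix a prime $p$. For a $p$-complete animated ring $R$, let $R^{\syn}$ be its syntomification in the sense of Bhatt--Lurie and Drinfeld. Let $\sfP(R)$ be the $\infty$-category of perfect complexes on $R^{\syn}$ that have Hodge--Tate weights in $\{0,1\}$, have Tor amplitude in $[-1,0]$, and are killed by a power of $p$. For \emph{discrete} $R$, Madapusi and Mondal \cite[Theorem 7.1.1]{MM}, building on \cite{ALB,GM,Mon}, identify $\sfP(R)$ with the category $\FFG(R)$ of finite locally free commutative group schemes of $p$-power order. They point out that $\sfP$ is naturally a derived stack \cite[Remark 7.1.2]{MM}. We determine what this stack parameterizes.

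The $n$-th symmetric power of an affine derived $R$-scheme $X=\Spec A$ is $\Sym^nX=\Spec\Gamma^n_R(A)$, where $\Gamma^n$ is the derived divided power. The symmetric powers assemble into a monad $T:X\mapsto\coprod_{n\ge0}\Sym^nX$; see \S\ref{sub:monad}.

\begin{definition}[Group schemes with traces]
Let $\FFGt(R)$ be the $\infty$-category of finite locally free derived $R$-schemes $G$ with a $T$-algebra structure, whose base change to $\pi_0R$ is a group scheme locally of $p$-power order.
\end{definition}

Thus the $n$-fold addition of $G$ is given as a map $\Sym^nG\to G$. For discrete $R$ this is no additional structure, and $\FFGt(R)=\FFG(R)$.

\begin{definition}[Bases that are not $p$-adic]\label{def:globalP}
Write $\Loc(R)$ for the category of finite locally constant \'etale sheaves of abelian $p$-groups on $\Spec R$. For an arbitrary animated ring $R$ with derived $p$-completion $\hat R$, set
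\[
\sfP(R)=\sfP(\hat R)\times_{\Loc(\hat R[1/p])}\Loc(R[1/p]),
\]
where the first functor is the \'etale realization (see \S\ref{sub:global}).
\end{definition}

\begin{introthm}[Theorems \ref{thm:nilpotent} and \ref{thm:global}]\label{introthm:main}
For every animated ring $R$ there is an exact equivalence of $\infty$-categories
\[
\cG:\sfP(R)\xrightarrow{\simeq}\FFGt(R),
\]
natural in $R$. If $R$ is $p$-nilpotent, then $\cG(\cM)$ represents $C\mapsto\tau^{\le0}R\Gamma(C^{\syn},\cM)$, and $\cG(\cM^\vee\{1\}[1])$ represents the functor of $T$-algebra maps from $\cG(\cM)$ to $\Gm$.
\end{introthm}

\begin{remark}
Taking the limit over all maps $\Spec R\to X$ gives $\sfP(X)\simeq\FFGt(X)$ for every derived scheme, derived formal scheme or derived stack $X$. For a classical $p$-adic formal scheme this is the main theorem of \cite{MM}, which is an input to our proof. The more recent classifications in \cite{HL,KM} are also over discrete $p$-nilpotent rings.
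\end{remark}

\begin{remark}
Definition \ref{def:globalP} is modeled on the syntomic cohomology of schemes \cite[\S8]{BL}; compare \cite[\S8.3]{MM} and the algebraization results of \cite{MY}. For a discrete ring with bounded $p$-power torsion, Theorem \ref{introthm:main} follows directly from \cite{MM} and Beauville--Laszlo gluing. For a general discrete ring, $\hat R$ need not be discrete, so our statement for ordinary schemes already uses the derived case.
\end{remark}

The classification of truncated Barsotti--Tate groups in \cite{GM} is an isomorphism of smooth formal stacks, and so it can be evaluated on animated rings (cf.\ \cite[Theorem 2.4.2]{MY}). Theorem \ref{introthm:main} leads to a description of the resulting $p$-divisible groups in terms of their group laws.

\begin{introthm}[$p$-divisible groups, Corollary \ref{cor:pdiv}]
Over any $p$-nilpotent animated ring, vector bundle $F$-gauges with Hodge--Tate weights in $\{0,1\}$ are equivalent to $p$-divisible groups with traces.
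\end{introthm}

\subsection{Classification by abelian group objects}

There is a more obvious derived version of $\FFG(R)$. Let $\FFGa(R)$ be the $\infty$-category of functors from animated $R$-algebras to animated abelian groups that are represented by a finite locally free derived scheme, locally of $p$-power rank. For $p$-nilpotent $R$, syntomic cohomology gives a functor $\cG^{\mathrm{ab}}:\sfP(R)\to\FFGa(R)$.

\begin{introthm}[The exact range for abelian group objects, Theorem \ref{thm:ab}]\label{introthm:ab}
Let $n\ge0$. The functor $\cG^{\mathrm{ab}}$ is an equivalence for all $n$-truncated $p$-nilpotent rings if and only if $n\le2p-4$. It is fully faithful for all such rings if and only if $n\le2p-3$.
\end{introthm}

So traces cannot be omitted from Theorem \ref{introthm:main} for any $p$.

\begin{remark}
The failure is caused by the higher extensions studied by Breen \cite{Br69,Br78}. The idea of removing these by means of transfers is not ours. Lahoti and Manam \cite[Warning 5.1, Remark 5.3]{LM} meet a similar problem for ring stacks, and propose a remedy motivated by presheaves with transfers along multiplicative polynomial laws; see the references given there. Such laws are the points of symmetric powers, and the corresponding traces for classical group schemes go back to Deligne \cite[\S6.3]{De}. For the use of monads in derived deformation theory, see \cite{Pr}.
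\end{remark}

\subsection{Strategy of the proof of Theorem \ref{introthm:main}}

The main difficulty is to construct the functor, since the definition of syntomic cohomology does not visibly provide traces. Over a discrete ring they come from \cite{MM}. If $R$ is the realization of a simplicial ring $R_\bullet$, however, maps of $F$-gauges over $R$ are built from extensions over the $R_n$ as well as from maps. We therefore construct traces on the whole stable category generated by vector bundle $F$-gauges of weights $0,1$, which behaves well under geometric realization.

Next, the bar resolution of a group scheme $G$ by free $T$-algebras turns out to be dual to a resolution of the ring $\cO(G^*)$ by symmetric algebras. Hence infinitesimal maps $G\to H$ are governed by $\Lie(G^*)\otimes\Lie(H)$, as they are for $F$-gauges. We never have to compute the comparison map between these two complexes. It is an isomorphism on $H^0$ by the classical theorem, and Raynaud's embedding theorem does the rest. We finish by induction on the Postnikov tower and by gluing.

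\section{Conventions}

Rings are animated and commutative unless called discrete. Schemes, tensor products, completions and the quotients $R/p^m$ are derived. We write $\bar R=\pi_0R$, and a bar also denotes base change to $\bar R$. A ring is $p$-nilpotent if $p$ is nilpotent in $\bar R$. Connectivity and truncatedness are homological, while Tor amplitude and $D^{\le n},D^{\ge n}$ are cohomological. For a finite locally free group scheme $G$ over a discrete ring, $G^*$ is the Cartier dual, $\ell_G$ is the co-Lie complex, and $\Lie(G)=\ell_G^\vee$. Sheaves on large sites take values in a larger universe.

A functor $\cB$ on rings is called \textbf{cohesive} if $\cB(R)\simeq\lim_n\cB(\tau_{\le n}R)$, and if $\cB$ preserves every pullback square whose maps are isomorphisms on $\pi_0$. We use two elementary facts.
\begin{itemize}
\item[(C1)] The space $\colim_m\Map(\Z/p^m,R)$ is contractible if $R$ is $p$-nilpotent, and is empty otherwise. Indeed, in the first case its homotopy groups are $\pi_{i+1}(R)[1/p]=0$.
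\item[(C2)] A quasisyntomic sheaf on $p$-nilpotent rings, or on discrete ones, is right Kan extended from the semiperfectoid ones. Indeed, each $R$ has a quasisyntomic cover whose \v{C}ech nerve consists of semiperfectoid rings \cite[Proposition 3.2.10]{MM}, and this persists after base change to a semiperfectoid ring. So the argument of \cite[Proposition 4.31]{BMS} applies.
\end{itemize}

\section{$F$-gauges over animated rings}

All rings in this section are $p$-nilpotent.

\subsection{Recollections}

We follow \cite[\S3]{MM}. An $F$-gauge $\cM$ over $R$ has a Hodge filtered de Rham realization $\Fil^\bullet M$, and its Hodge--Tate weights are the integers $m$ with $\gr^{-m}M\ne0$. Let $\Vb(R)\subset\Pf(R)$ be the vector bundles and the perfect complexes on $R^{\syn}$ with weights in $\{0,1\}$. Put $\Gsyn(\cM)(C)=\tau^{\le0}R\Gamma(C^{\syn},\cM)$ for $R$-algebras $C$.

\begin{theorem}[Gardner--Madapusi]\label{thm:GM}
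Let $\cF$ be a perfect $F$-gauge over $R$ with weights at most $1$.
\begin{enumerate}
\item Each $\Gsyn(\cF/p^n)$ is a derived Artin stack over $R$. The functor $C\mapsto R\Gamma(C^{\syn},\cF)$ is cohesive. So is the functor sending $R$ to the $\infty$-category of objects of $\Pf(R)$ with Tor amplitude in $[-1,0]$.
\item For a square-zero extension $C'\to C$ of $R$-algebras with fiber $J$, there is a natural fiber sequence
\[
J\otimes_R\gr^{-1}F[-1]\to R\Gamma(C'^{\,\syn},\cF)\to R\Gamma(C^{\syn},\cF).
\]
\item If $R$ is discrete, then $\cV\mapsto(\Gsyn(\cV/p^n))_n$ is an equivalence from $\Vb(R)$ to the category of $p$-divisible groups.
\end{enumerate}
\end{theorem}

These are results of \cite{GM}, in the form given in \cite[Theorems 4.1.1, 4.2.1, 4.3.1, Corollary 4.2.2]{MM}, after passing to the limit over the level $n$. Cohesiveness follows from representability.

\begin{theorem}[Madapusi--Mondal]\label{thm:MM}
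Suppose that $R$ is discrete.
\begin{enumerate}
\item For $\cM\in\sfP(R)$, the functor $\Gsyn(\cM)$ on all $R$-algebras is represented by some $G\in\FFG(R)$. This defines an equivalence $\sfP(R)\simeq\FFG(R)$ that preserves and reflects exactness and sends $\cM^\vee\{1\}[1]$ to $G^*$.
\item There are natural isomorphisms $\gr^{-1}M[-1]\simeq\Lie(G)$ and $R\Gamma(C^{\syn},\cM)\simeq R\Gamma_{\mathrm{fppf}}(\Spec C,G)$, for all $R$-algebras $C$.
\item Zariski locally, $\cM$ is the cofiber of a map in $\Vb(R)$.
\end{enumerate}
\end{theorem}

See \cite[Theorem 7.1.1, proof of Lemma 7.2.1, \S8.1, Remark 6.2.2]{MM}.

\begin{remark}[The Postnikov tower]\label{rem:tower}
For $\cM,\cN\in\Pf(R)$, the weights of $\cM^\vee\otimes\cN$ are at most $1$. Set
\[
K(\cM,\cN)=\gr^{-1}(M^\vee\otimes N)[-1]\simeq(\gr^0M)^\vee\otimes\gr^{-1}N[-1].
\]
By Theorem \ref{thm:GM}, the complex $\Theta(\cM,\cN)=\fib(\RHom(\cM,\cN)\to\RHom(\bar\cM,\bar\cN))$ is the limit of a tower with layers
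\begin{equation}\label{eqn:layers}
K(\bar\cM,\bar\cN)\otimes_{\bar R}\pi_n(R)[n],\qquad n\ge1.
\end{equation}
If $R$ is discrete and $\cM,\cN$ correspond to $G,H\in\FFG(R)$, then $K(\cM,\cN)\simeq\Lie(G^*)\otimes\Lie(H)$ by Theorem \ref{thm:MM}. This has Tor amplitude in $[0,2]$.
\end{remark}

\subsection{Lifting from the classical truncation}

\begin{lemma}\label{lem:lifting}
Let $\cM\in\Pf(R)$.
\begin{enumerate}
\item If $\bar\cM=0$, then $\cM=0$.
\item If $\gr^{-1}M$ is connective and $\cV\in\Vb(R)$, then every map $\bar\cV\to\bar\cM$ lifts to $R$.
\item Let $R_0\to R$ be a map from a discrete ring such that $R_0\to\bar R$ is surjective with henselian kernel. Then every object of $\Vb(\bar R)$, and every object of $\Vb(R)$, is a base change from $R_0$.
\item If $\bar\cM\in\sfP(\bar R)$, then $\cM\in\sfP(R)$, and $\cM$ is Zariski locally the cofiber of a map in $\Vb(R)$. If moreover $p^a$ kills $\bar\cM$, then $p^{3a}$ kills $\pi_i\RHom(\cM,\cM)$ for all $i\ge0$.
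\item If $\cM\in\sfP(R)$, then $\Gsyn(\cM)$ is represented by a finite locally free $R$-scheme.
\end{enumerate}
In particular, $\sfP$ is cohesive.
\end{lemma}
\begin{proof}
In (1) the layers \eqref{eqn:layers} vanish, so $\RHom(\cM,\cM)=0$. In (2) they show that $\Theta(\cV,\cM)$ is connective.

For (3), recall that the stacks $\mathrm{BT}_n$ of truncated Barsotti--Tate groups are smooth with affine diagonal, and that the maps $\mathrm{BT}_{n+1}\to\mathrm{BT}_n$ are smooth \cite[Th\'eor\`eme 4.4]{Il}. An $\bar R$-point of a smooth algebraic $R_0$-stack with affine diagonal lifts to $R_0$; see \cite[Proposition A.0.4]{EHKSY} and its proof. So $p$-divisible groups lift from $\bar R$ to $R_0$, one level at a time. This proves the first claim. The second follows, because by (1) and (2) two objects of $\Vb(R)$ that are isomorphic over $\bar R$ are isomorphic. Note that a map $R_0\to R$ as in (3) always exists: henselize a suitable polynomial algebra over some $\Z/p^m$.

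For (4), we first work locally and write $\bar\cM=\cofib(\bar\cV^{-1}\to\bar\cV^0)$. Lift the two bundles by (3), and lift $\bar\cV^0\to\bar\cM$ by (2). If $\cN$ is the fiber of this lift, then (2) and (1) lift $\bar\cV^{-1}\simeq\bar\cN$ to an isomorphism. So $\cM$ has the required presentation and Tor amplitude. Next, $K(\bar\cM,\bar\cM)$ is killed by $p^a$, and the $n$-th layer contributes to $\pi_i$ only if $i\le n\le i+2$. Among $i\ge0$, the complex $\RHom(\bar\cM,\bar\cM)$ contributes only to $i=0$. Thus there are at most three contributions to each $\pi_i$. This proves (4), and with Theorem \ref{thm:GM}(1) it shows that $\sfP$ is cohesive.

In (5), $\cM$ is a retract of $\cM/p^n$ for large $n$. So $\Gsyn(\cM)$ is a retract of a derived Artin stack. It is therefore a nilcomplete, infinitesimally cohesive sheaf with a cotangent complex. Its classical truncation is an affine scheme, so it is an affine derived scheme \cite[Theorem C.0.9]{TV}. It is finite locally free because its base change to $\bar R$ is so, by Theorem \ref{thm:MM}(1).
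\end{proof}

\subsection{Geometric realizations}

The next argument adapts the known one for the twists $\cO\{i\}$; see \cite[\S5]{AMMN} and \cite[\S7.4]{BL}.

\begin{lemma}\label{lem:realization}
Let $R$ be discrete, and let $\cF$ be a vector bundle $F$-gauge over $R$ with weights at most $1$. Then the functor $C\mapsto R\Gamma(C^{\syn},\cF)$ on $R$-algebras takes values in $D^{\le2}$ and commutes with geometric realizations.
\end{lemma}
\begin{proof}
The map $R\to R/pR$ is a finite composition of square-zero extensions. After tensoring with $C$, an extension with kernel $J$ changes our functor by $C\otimes_RJ\otimes_R\gr^{-1}F[-1]$, which has both properties. So we may assume that $R$ is an $\Fp$-algebra. A $p$-complete complex lies in $D^{\le2}$ if its reduction mod $p$ does, and the realization of a simplicial $p$-complete object of $D^{\le2}$ is $p$-complete. Hence it suffices to treat $\cF/p$.

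Suppose first that $C$ is semiperfect. Then $\cF$ gives a filtered module $\Fil^\bullet\cF_C$ over $\Fil^\bullet_{\cN}\Prism_C$, and
\[
R\Gamma(C^{\syn},\cF)=\fib(\varphi_0-\mathrm{can}:\Fil^0\cF_C\to\cF_C)
\]
by \cite[Remark 3.3.9]{MM}. On $\Fil^1\cF_C$ we have $\varphi_0=p\varphi_1$. So, modulo $p$, the map $\varphi_0-\mathrm{can}$ is compatible with the automorphism $-1$ of $\Fil^1\cF_C$. We obtain, naturally in $C$,
\[
R\Gamma(C^{\syn},\cF/p)\simeq\fib\bigl((\gr^0\cF_C)/p\to(\cF_C/\Fil^1\cF_C)/p\bigr).
\]
The graded $\gr^\bullet_{\cN}\Prism_C$-module $\gr^\bullet\cF_C$ is finite projective, and its base change to $C$ is $C\otimes_R\gr^\bullet F$. By the bound on the weights, $\cF_C=\Fil^{-1}\cF_C$ and $\gr^{-1}\cF_C=C\otimes_R\gr^{-1}F$, and there is a fiber sequence
\[
\gr^1_{\cN}\Prism_C\otimes_R\gr^{-1}F\to\gr^0\cF_C\to C\otimes_R\gr^0F.
\]
Finally, $\gr^1_{\cN}\Prism_C$ is an extension of $\mathbb{L}_{C/\Fp}[-1]$ by $C$ \cite[\S15]{BS}.

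Thus $R\Gamma(C^{\syn},\cF/p)$ has a natural finite filtration whose pieces have the form $C\otimes_RN[i]$ or $\mathbb{L}_{C/\Fp}\otimes_RN[i]$, with $N$ finite projective and $i\ge-2$. These functors satisfy flat descent (cf.\ \cite[Theorem 3.1]{BMS}), so by (C2) the filtration exists for all $C$. Each piece lies in $D^{\le2}$ and commutes with geometric realizations.
\end{proof}

\section{Group schemes with traces}

In this section, rings are arbitrary.

\subsection{The symmetric power monad}\label{sub:monad}

\begin{notation}
Let $\bF$ be the $\infty$-category of pairs $(\Spec R,X)$, where $X=(X_i)_{i\in I}$ is a set-indexed family of affine $R$-schemes. A map $(\Spec R',Y)\to(\Spec R,X)$ consists of a map of bases, a map $f$ of index sets, and maps $Y_j\to X_{f(j)}$ over the map of bases. The projection $q:\bF\to\Aff$ to affine schemes is a Cartesian fibration. We regard a family as a formal disjoint union, and a scheme as a family with one member. Let $\bF^\flat\subset\bF$ be the full subcategory where $R$ is discrete and all $X_i$ are flat over $R$. It is an ordinary category.
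\end{notation}

\begin{construction}
If $A$ is flat over a discrete ring $R$, then $\Gamma^n_R(A)=(A^{\otimes n})^{\Sigma_n}$ is flat, and its formation commutes with base change, by Lazard's theorem. Hence the free commutative monoid on a flat family $X$ exists, and is
\begin{equation}\label{eqn:T}
TX=\Bigl(\prod_{i}\Sym^{n_i}X_i\Bigr)_{(n_i)\in\mathbb{N}^{\oplus I}}.
\end{equation}
This is a monad on $\bF^\flat$ over $\Aff$, whose algebras are the commutative monoids in flat families.
\end{construction}

\begin{proposition}
The monad $T$ extends canonically to a monad on $\bF$ over $\Aff$, given by \eqref{eqn:T} with derived divided powers. It commutes with base change, and it preserves families of finite locally free schemes.
\end{proposition}
\begin{proof}
Let $\bF_I$ be the fiber of $\bF$ over an index set $I$. Its opposite is the $\infty$-category of tuples $(R\to A_i)_{i\in I}$. This is freely generated under sifted colimits by the tuples of polynomial algebras with finitely many variables in all, and these lie in $\bF^\flat$. Call an endofunctor $F$ of $\bF$ over $\Aff$ \emph{admissible} if it preserves $\bF^\flat$, lies over an endofunctor $F_0$ of sets, and induces functors $\bF_I^{\mathrm{op}}\to\bF_{F_0I}^{\mathrm{op}}$ that preserve sifted colimits. The identity is admissible, and so is a composition of admissible functors.

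For $X\in\bF_I$, the inclusion $(\bF_I^\flat)_{X/}\to(\bF^\flat)_{X/}$ has a right adjoint, given by reindexing. Its source has a final object, and the inclusions $\bF_J\to\bF$ preserve weakly contractible limits. So the right Kan extensions along $\bF^\flat\subset\bF$ considered here can be computed one index set at a time. It follows that $q$ and all admissible functors are right Kan extended from $\bF^\flat$. Therefore restriction is a fully faithful monoidal functor from admissible functors to endofunctors of $\bF^\flat$ over $\Aff$.

It now suffices to extend $T$ to an admissible functor, since the monad structure then lifts uniquely. On each $\bF_I$, extend $T$ from polynomial tuples by sifted colimits. The underlying modules of the result are tensor products of derived divided powers, so it agrees with $T$ on $\bF_I^\flat$. By the previous paragraph, the right Kan extension of $T$ exists, is given by these functors, and is admissible. The last two assertions are properties of derived divided powers.
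\end{proof}

\begin{definition}
Let $\Alg(R)$ be the $\infty$-category of $T$-algebras in the fiber of $\bF$ over $R$. Let $\Mon(R)\subset\Alg(R)$ be spanned by those whose underlying family is a single finite locally free scheme. Then $\FFGt(R)\subset\Mon(R)$ consists of the $G$ for which the commutative monoid $\bar G$ lies in $\FFG(\bar R)$. A sequence $G_1\to G_2\to G_3$, with a nullhomotopy of the composition, is \textbf{exact} if it is short exact over $\bar R$.
\end{definition}

\begin{remark}[Bar resolutions]\label{rem:bar}
Every $G\in\Alg(R)$ is the realization of $T^{\bullet+1}G$, and this resolution is split on underlying families. By \eqref{eqn:T}, we have $T\emptyset=\Spec R$ and $T(X\sqcup Y)\simeq TX\times TY$. Applying this to bar resolutions shows that finite products and coproducts in $\Alg(R)$ agree.
\end{remark}

\subsection{Gluing}

\begin{lemma}\label{lem:gluing}
The functors $\FFGt$ and $\FFGa$ are cohesive. Moreover, for every ring $R$,
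\[
\FFGt(\hat R)\simeq\lim_m\FFGt(R/p^m),\qquad
\FFGt(R)\simeq\FFGt(\hat R)\times_{\FFGt(\hat R[1/p])}\FFGt(R[1/p]).
\]
\end{lemma}
\begin{proof}
In each case we have a weakly contractible limit of rings $S=\lim S_\alpha$ such that finite projective modules satisfy $\mathrm{Vect}(S)\simeq\lim\mathrm{Vect}(S_\alpha)$. For Postnikov and $p$-adic towers this is standard. For the two kinds of pullback, see \cite[\S16.2, \S7.4]{SAG}.

The equivalence passes to finite locally free algebras, the inverse being $(A_\alpha)\mapsto\lim A_\alpha$. It passes to families because the diagram is weakly contractible. The formation of $T$-algebras, or of abelian group objects, commutes with limits of $\infty$-categories. Finally, being a group of $p$-power order can be checked at the closed points of $\Spec S$, and each of these comes from some $S_\alpha$.
\end{proof}

\subsection{Presheaves with traces}

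Let $\bE\subset\bF$ be the full subcategory of \emph{finite} families of finite locally free schemes. Let $\bK$ be the $\infty$-category of free algebras $TX$ with $X\in\bE$, and let $j:\bE\to\bK$ be the obvious functor. Both are Cartesian fibrations over $\Aff$. Write $\bE_{/R}$ and $\bK_{/R}$ for their restrictions to affine $R$-schemes. The following is a form of Linton's description of the algebras over a monad.

\begin{lemma}\label{lem:nerve}
The functor $G\mapsto\Map(-,G)$ identifies $\Mon(R)$, naturally in $R$, with the $\infty$-category of presheaves $F$ on $\bK_{/R}$ such that $j^*F$ is represented by a finite locally free $R$-scheme.
\end{lemma}
\begin{proof}
Define $\bE',\bK'$ in the same way but allowing infinite families, so that $T$ preserves $\bE'$. Let $\mathcal{P}$ consist of the presheaves $F$ on $\bK'_{/R}$ with $j^*F$ representable. The functor $\mathcal{P}\to\bE'_{/R}$ is conservative, and has the left adjoint $X\mapsto\Map(-,TX)$. It creates realizations of simplicial objects that become split in $\bE'_{/R}$, since $j^*$ preserves colimits and the Yoneda embedding preserves split ones. By the monadicity theorem \cite[4.7.3.5, 4.7.3.16]{HA}, $\mathcal{P}$ is the $\infty$-category of $T$-algebras in $\bE'_{/R}$.

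A map from a finite family to $X$ or to $TX$ involves only a finite subfamily $X_{I'}\subset X$. So the right Kan extensions along $\bE\subset\bE'$ and along $\bK\subset\bK'$ are both given by the limit over the finite subsets $I'$. In particular they commute with $j^*$. Representable presheaves on $\bE'_{/R}$ are right Kan extended from $\bE_{/R}$, so restricting to finite families loses nothing.
\end{proof}

\subsection{Infinitesimal homomorphisms}

Here $R$ is discrete. Each $H\in\FFG(R)$ has the B\'egueri resolution
\[
0\to H\to A\to B\to0
\]
by smooth affine commutative groups, where $A$ is the Weil restriction of $\Gm$ from $H^*$ \cite[Proposition 2.2.1]{Be}. It is functorial in $H$ and $R$, and it is a fiber sequence both of $T$-algebras and of abelian group objects.

For a family $X$ of finite locally free $R$-schemes, put $R[X]=\bigoplus_i\cO(X_i)^\vee$. For $G\in\FFG(R)$, the Breen--Deligne resolution \cite[Theorem 4.10]{Sc} functorially resolves the presheaf $G$ by finite sums of the presheaves $\Z[G^n]$. Let $\lambda_G$ be the corresponding complex of finite sums of the modules $R[G^n]$. It is connective and almost perfect. Its dual computes $\RHom_{\Z}(G,\Ga)$, both in presheaves on finite locally free $R$-schemes and in fppf sheaves.

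\begin{proposition}\label{prop:tangent}
Let $G,H\in\FFG(R)$, and let $J$ be a connective $R$-module. The fiber over $0$ of $\Map(G_{R\oplus J},H_{R\oplus J})\to\Hom(G,H)$ is
\[
\Map_R(\ell_{G^*}\otimes\ell_H,J)\ \text{ in }\FFGt,\qquad\text{and}\qquad\Map_R(\lambda_G\otimes\ell_H,J)\ \text{ in }\FFGa.
\]
These identifications are natural in $G$, $H$ and $J$.
\end{proposition}
\begin{proof}
By the B\'egueri resolution, it suffices to prove this with $H$ replaced by a smooth affine commutative group $A$, and $\ell_H$ by the module of invariant differentials $\omega_A$, naturally in $A$.

For a commutative monoid $Y$ in families of finite locally free $R$-schemes, $R[Y]$ is a commutative algebra, augmented via $Y\to\Spec R$. Set $Q(Y)=\Omega^1_{R[Y]/R}\otimes_{R[Y]}R$. A homomorphism from $Y$ to the vector group attached to a finite projective module $V$ is a derivation $R[Y]\to V$, that is, a linear map $Q(Y)\to V$. Divided powers of finite projective modules are dual to symmetric powers, so
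\[
R[TX]=\Sym_R(R[X]),\qquad Q(TX)=R[X].
\]

We claim that, naturally in the free algebra $Y=TX$,
\[
\fib\bigl(\Map_{\Alg(R\oplus J)}(Y_{R\oplus J},A_{R\oplus J})\to\Hom(Y,A)\bigr)\simeq\Map_R(Q(Y)\otimes\omega_A,J).
\]
If $J$ is finite free, then $R\oplus J$ is discrete, and both sides are the set of homomorphisms from $Y$ to the vector group $\Lie(A)\otimes J$. If $X$ is a finite family, both sides commute with sifted colimits in $J$, because $A$ is smooth. This gives the claim for finite $X$ and all $J$. The general case follows by right Kan extension, as in the proof of Lemma \ref{lem:nerve}.

Now apply the claim to the bar resolution of $G$. The fiber that we want is $\Map_R(|Q(T^{\bullet+1}G)|\otimes\omega_A,J)$. But $R[T^{\bullet+1}G]$ is a simplicial resolution of the algebra $R[G]=\cO(G^*)$ by symmetric algebras on projective modules, and the augmentation is the identity section of $G^*$. Hence $|Q(T^{\bullet+1}G)|\simeq\ell_{G^*}$.

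For abelian group objects, the same argument with sifted colimits identifies the presheaf $X\mapsto\fib(A(X_{R\oplus J})\to A(X))$ on finite locally free $R$-schemes with $\Lie(A)\otimes J\otimes\cO$. All powers of $G$ are finite locally free, so the fiber that we want is the space of $\Z$-linear maps from $G$ to this presheaf. This is $\Map_R(\lambda_G\otimes\omega_A,J)$.
\end{proof}

\section{Traces in syntomic cohomology}

All rings in this section are $p$-nilpotent.

\subsection{The statement}

Give $\bE$ and $\bK$ the topologies generated by base change along quasisyntomic covers of the base ring. Let $\cS(R)$ and $\cS^{\mathrm{tr}}(R)$ be the sheaves of spectra on $\bE_{/R}$ and $\bK_{/R}$. Since sheaves glue, these are quasisyntomic sheaves of stable $\infty$-categories as $R$ varies. A presheaf $F$ on $\bK_{/R}$ is a sheaf if and only if $j^*F$ is. The functor $j^*:\cS^{\mathrm{tr}}(R)\to\cS(R)$ is conservative and preserves limits. Syntomic cohomology is a natural exact functor
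\[
s:\Pf(R)\to\cS(R),\qquad s(\cM)(X)=\prod_iR\Gamma(X_i^{\syn},\cM).
\]

By \textbf{traces} on a subfunctor $\mathcal{A}\subset\Pf$ we mean a natural transformation $h:\mathcal{A}\to\cS^{\mathrm{tr}}$ together with an isomorphism $j^*h\simeq s$. Any such $h$ preserves fiber sequences.

\begin{theorem}\label{thm:traces}
There are canonical traces on $\sfP$ over all $p$-nilpotent rings.
\end{theorem}

\begin{corollary}[The functor $\cG$]\label{cor:functor}
There is a functor $\cG:\sfP(R)\to\FFGt(R)$, natural in $R$ and preserving finite products, such that $\cG(\cM)$ has underlying scheme $\Gsyn(\cM)$. For discrete $R$ it is the equivalence of Theorem \ref{thm:MM}.
\end{corollary}
\begin{proof}
By Lemmas \ref{lem:lifting}(5) and \ref{lem:nerve}, $\Omega^\infty h(\cM)$ defines an object $\cG(\cM)$ of $\Mon(R)$. Products are detected on underlying schemes, so $\cG$ preserves them. If $R$ is discrete, the usual addition and zero section of $\Gsyn(\cM)$ come from maps in $\sfP(R)$, so they are homomorphisms for the new monoid structure. The two structures therefore agree, by the Eckmann--Hilton argument. In particular, $\cG$ lands in $\FFGt(R)$ for every $R$.
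\end{proof}

\subsection{Construction of the traces}

Let $\cC(R)\subset\Pf(R)$ be the thick subcategory generated by $\Vb(R)$.

\begin{lemma}\label{lem:traces_vect}
There are canonical traces on $\Vb$ over discrete rings.
\end{lemma}
\begin{proof}
A smooth affine commutative group $A$ over a discrete ring $R$ is an abelian group object of $\Alg(R)$. So $\Map(-,A)$ is a presheaf of connective spectra on $\bK_{/R}$. Let $h_A$ be its sheafification for the \'etale topology of the base. This sheafification commutes with $j^*$, since its value on an object over $R'$ is computed on the small \'etale site of $R'$. If $X$ is finite over $R'$, then every \'etale cover of $X$ splits \'etale locally on $R'$. So the classes in $H^i_{\et}(X,A)$ with $i>0$ vanish \'etale locally on $R'$, and
\[
j^*h_A(X)\simeq R\Gamma_{\et}(X,A)\simeq R\Gamma_{\mathrm{fppf}}(X,A).
\]
For the second isomorphism over animated rings, see \cite[\S5.2]{CS}.

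Given $\cV\in\Vb(R)$, let $A_n\to B_n$ be the B\'egueri resolution of $\Gsyn(\cV/p^n)$. Set $h(\cV)=\lim_n\fib(h_{A_n}\to h_{B_n})$. Theorem \ref{thm:MM}(2) gives $j^*h(\cV)\simeq\lim_ns(\cV/p^n)\simeq s(\cV)$. In particular, $h(\cV)$ is a sheaf.
\end{proof}

\begin{lemma}\label{lem:traces_discrete}
These traces extend canonically to $\cC$ over discrete rings.
\end{lemma}
\begin{proof}
By (C2), applied to $\cS^{\mathrm{tr}}$ and $\cS$, it suffices to work with discrete semiperfectoid rings $R$. For $\cV,\cW\in\Vb(R)$, the complex $\RHom(\cV,\cW)$ is then the fiber of the map $\varphi_0-\mathrm{can}$ between connective complexes. So $\Ext^i(\cV,\cW)=0$ for $i\ge2$. The same holds for $i<0$ by Theorem \ref{thm:GM}(3).

The subcategory $\Vb(R)\subset\Pf(R)$ is closed under extensions. So its Yoneda Ext groups map bijectively to the ambient ones in degrees $0$ and $1$, and injectively in degree $2$ (cf.\ \cite[Remarque 3.1.17]{BBD}). Hence Yoneda $\Ext^2$ vanishes, and then so do all higher Yoneda Ext groups. This identifies $\cC(R)$ with the idempotent completion of $D^b(\Vb(R))$. By the universal property of the bounded derived $\infty$-category \cite{BCKW,Kl}, an exact functor from $\Vb(R)$ to an idempotent complete stable $\infty$-category extends uniquely and naturally to $\cC(R)$. Apply this to $h$ and to the isomorphism $j^*h\simeq s$.
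\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:traces}]
Call a simplicial commutative ring $R_\bullet$ \emph{good} if $p$ is nilpotent in $R_0$ and $R_0$ is henselian along the kernel of $R_0\to\pi_0R_\bullet$. Localizing good simplicial rings at the weak equivalences gives the $\infty$-category of $p$-nilpotent rings. Indeed, without the henselian condition this follows from the case of $\Z/p^m$-algebras, by taking the colimit over $m$ and using (C1). The henselian condition is harmless, because $R_\bullet\to R_\bullet\otimes_{R_0}R_0^h$ is a natural weak equivalence, the henselization $R_0^h$ being flat with the same quotient $\pi_0R_\bullet$.

Let $R_\bullet$ be good, with realization $R$. It is a simplicial $R_0$-algebra. Let $\cC_n\subset\cC(R_n)$ be the thick subcategory generated by the image of $\Vb(R_0)$. We claim that
\[
\colim_{[n]\in\Delta^{\mathrm{op}}}\cC_n\xrightarrow{\simeq}\cC(R)
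\]
in idempotent complete stable $\infty$-categories.

Fix $\cV\in\Vb(R_0)$. The thick subcategory generated by $\cV_{R_n}$ is the category of perfect modules over the $\mathbb{E}_1$-ring $E_n=\RHom(\cV_{R_n},\cV_{R_n})$. Passing to perfect modules commutes with geometric realizations of $\mathbb{E}_1$-rings \cite[\S4.8.5]{HA}, and these are computed on underlying spectra. Lemma \ref{lem:realization}, applied to $\cV^\vee\otimes\cV$, gives $|E_\bullet|\simeq\RHom(\cV_R,\cV_R)$. So the colimit of these subcategories is the thick subcategory generated by $\cV_R$. Now take the union over all $\cV$, which is filtered because of direct sums. The claim follows, since by Lemma \ref{lem:lifting}(3) every object of $\Vb(R)$ has the form $\cV_R$.

Lemma \ref{lem:traces_discrete} provides compatible exact functors $\cC_n\to\cS^{\mathrm{tr}}(R_n)\to\cS^{\mathrm{tr}}(R)$. By the claim, they define $h:\cC(R)\to\cS^{\mathrm{tr}}(R)$ with $j^*h\simeq s$. All of this is natural in $R_\bullet$, so it descends to the localization. We thus have traces on $\cC$ over all $p$-nilpotent rings. They extend uniquely to the Zariski sheafification of $\cC$, which contains $\sfP$ by Lemma \ref{lem:lifting}(4).
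\end{proof}

\section{Classifying group schemes with traces}

\subsection{A criterion for equivalence}\label{sub:criterion}

In this subsection rings are $p$-nilpotent, and $\Phi:\sfP\to\cB$ denotes either $\cG:\sfP\to\FFGt$ or $\cG^{\mathrm{ab}}:\sfP\to\FFGa$. The latter exists by Lemma \ref{lem:lifting}(5). In both cases $\Phi$ is a map of cohesive functors, preserves finite products, and is an equivalence on discrete rings. Put $\Lambda_G=\ell_{G^*}$ in the first case, and $\Lambda_G=\lambda_G$ in the second.

Let $R$ be discrete, and let $G,H\in\FFG(R)$ correspond to $\cM,\cN$. Apply $\Phi$ to the maps over $R\oplus J$ that reduce to $0$. By Theorem \ref{thm:GM}(2), Proposition \ref{prop:tangent} and the Yoneda lemma, we get a map
\[
\theta_{G,H}:\Lambda_G\otimes\ell_H\to K(\cM,\cN)^\vee\simeq\ell_{G^*}\otimes\ell_H,
\]
natural in $G$ and $H$. It is compatible with base change along maps $R\to R'$ of discrete rings. Indeed, both functors of homomorphisms preserve the pullback $R\oplus J=R\times_{R'}(R'\oplus J)$ for $R'$-modules $J$: one is a retract of an Artin stack, and the other is a limit of affine schemes.

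\begin{lemma}[Rigidity]\label{lem:rigidity}
Let $2\le c\le\infty$. Suppose that, for every $p$-divisible group $D$ over an algebraically closed field of characteristic $p$,
\[
\colim_nH^i(\Lambda_{D[p^n]^*}^\vee)=0\qquad\text{for }0<i<c.
\]
Then the cofiber of $\theta_{G,H}$ is $(c+1)$-connective for all $R$, $G$ and $H$.
\end{lemma}
\begin{proof}
The cofiber is almost perfect, so by Nakayama's lemma we may assume that $R=k$ is an algebraically closed field. We must show that the cofiber $Z(G^*,H)$ of
\[
\theta^\vee:\Lie(G^*)\otimes\Lie(H)\to\Lambda_G^\vee\otimes\Lie(H)
\]
lies in $D^{\ge c}$. The map $H^0(\theta^\vee)$ is bijective, because $\Phi$ is fully faithful over the discrete ring $k\oplus k$. Both sides are covariant in $G^*$ and in $H$, and carry short exact sequences in either variable to fiber sequences.

Extend both sides to ind-objects by filtered colimits. For a $p$-divisible group $D$, the complex $\colim_n\Lie(D[p^n])$ is concentrated in degree $0$ \cite[Proposition 2.2.1]{Il}. So on a pair $(D,D')$ of $p$-divisible groups, the source of $\theta^\vee$ is concentrated in degree $0$, while the target has no cohomology in degrees $0<i<c$. Hence $Z(D,D')\in D^{\ge c}$.

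By Raynaud's theorem \cite[Th\'eor\`eme 3.1.1]{BBM}, $G^*$ and $H$ are kernels of isogenies of $p$-divisible groups. An isogeny $f:D_0\to D_1$ is the colimit of the surjections $f^{-1}(D_1[p^n])\to D_1[p^n]$, so it gives a fiber sequence in either variable of $Z$. Since $D^{\ge c}$ is closed under fibers, the lemma follows.
\end{proof}

\begin{lemma}[Postnikov induction]\label{lem:postnikov}
Suppose that the conclusion of Lemma \ref{lem:rigidity} holds. If $c<\infty$, then $\Phi$ is an equivalence over $(c-2)$-truncated rings, and is fully faithful over $(c-1)$-truncated rings. If $c=\infty$, it is an equivalence over all rings.
\end{lemma}
\begin{proof}
The case $c=\infty$ follows from the finite ones by cohesiveness. Let $J$ be a discrete $\bar R$-module, and put $S_n=\bar R\oplus J[n]$ for $n\ge1$. We claim that $\Phi$ is $(n-c-1)$-truncated on mapping spaces over $S_n$. For $n<c$ this means that it is fully faithful.

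Consider first two objects that come from $\bar R$. They are abelian group objects, and $\Phi$ preserves products. So the map on mapping spaces is the product of a bijection of sets with the map obtained by applying $\Map_{\bar R}(-,J[n])$ to $\theta$. Here the claim follows from the hypothesis. In general we use $S_n=\bar R\times_{S_{n+1}}\bar R$. It exhibits each mapping space over $S_n$ as a fiber product of two Hom sets over a mapping space, over $S_{n+1}$, of the kind just considered. So the map induced by $\Phi$ is a base change of the diagonal of an $(n-c)$-truncated map. This proves the claim.

Now take $J=\pi_nR$, so that $\tau_{\le n}R=\tau_{\le n-1}R\times_{S_{n+1}}\bar R$. Suppose that $\Phi$ is an equivalence over $\tau_{\le n-1}R$. If $n\le c-2$, then it is fully faithful over $S_{n+1}$, so it is an equivalence on the fiber product. If $n=c-1$, then it is a monomorphism on mapping spaces over $S_{n+1}$, so it is fully faithful on the fiber product.
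\end{proof}

\subsection{The $p$-nilpotent case}

\begin{theorem}\label{thm:nilpotent}
For every $p$-nilpotent ring $R$, the functor $\cG:\sfP(R)\to\FFGt(R)$ is an equivalence. It matches fiber sequences with exact sequences. For $\cM\in\sfP(R)$ and $R$-algebras $C$, there is a natural isomorphism
\[
\cG(\cM^\vee\{1\}[1])(C)\simeq\Map_{\Alg(C)}(\cG(\cM)_C,\Gm).
\]
\end{theorem}
\begin{proof}
Here $\Lambda_{D[p^n]^*}^\vee=\Lie(D[p^n])$, so Lemma \ref{lem:rigidity} applies with $c=\infty$. By Lemma \ref{lem:postnikov}, $\cG$ is an equivalence. Fiber sequences are detected over $\bar R$ by Lemma \ref{lem:lifting}(1), so exactness follows from Theorem \ref{thm:MM}.

For duality we may take $C=R$. We have $\cG(\cO\{1\}/p^n)\simeq\mu_{p^n}$, compatibly in $n$, by base change from the discrete rings $\Z/p^m$. Since $\cM$ is killed by a power of $p$, so is $\cG(\cM)$. By Remark \ref{rem:bar}, so is the animated abelian group $\Map(\cG(\cM),\Gm)$. Therefore
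\[
\Map(\cG(\cM),\Gm)\simeq\colim_n\Map(\cG(\cM),\mu_{p^n})\simeq\colim_n\Map(\cM,\cO\{1\}/p^n)\simeq\Map(\cM,\cO\{1\}[1]).\qedhere
\]
\end{proof}

\begin{definition}
A \textbf{$p$-divisible group with traces} over $R$ is an ind-object of $\FFGt(R)$ of the form $\colim_nG_n$, where the sequence $(\bar G_n)_n$ is isomorphic to $(D[p^n])_n$ for a $p$-divisible group $D$ over $\bar R$.
\end{definition}

\begin{corollary}\label{cor:pdiv}
For $p$-nilpotent $R$, the functor $\cV\mapsto\colim_n\cG(\cV/p^n)$ is an equivalence from $\Vb(R)$ to the $\infty$-category of $p$-divisible groups with traces.
\end{corollary}
\begin{proof}
By the theorem, we can work with ind-objects of $\Pf(R)$. Put $\cV_\infty=\colim_n\cV/p^n$. Then
\[
\RHom(\cV_\infty,\cW_\infty)\simeq\lim_n\RHom(\cV/p^n,\cW[1])\simeq\lim_n\RHom(\cV,\cW)/p^n\simeq\RHom(\cV,\cW),
\]
which is full faithfulness.

Now let $\cM=\colim_n\cM_n$ correspond to a $p$-divisible group with traces. By Lemma \ref{lem:lifting}(3), there is a $\cV\in\Vb(R)$ with $\bar\cV_\infty\simeq\bar\cM$. The tower of Remark \ref{rem:tower} remains valid with $\cM$ or $\cV_\infty$ in the second variable, because the Tor amplitudes of their terms are uniformly bounded. We have $\colim_n\gr^{-1}\bar M_n\simeq\gr^{-1}\bar V[1]$, so $\Theta(\cV,\cM)$ is $1$-connective. Hence $\Theta(\cV_\infty,\cM)\simeq\Theta(\cV,\cM)^\wedge_p[-1]$ is connective, and our isomorphism lifts to a map $\cV_\infty\to\cM$. By the tower again, this map induces an isomorphism on $\RHom(\cF,-)$ for all $\cF\in\Pf(R)$. So it is an isomorphism.
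\end{proof}

\subsection{Arbitrary bases}\label{sub:global}

\begin{lemma}\label{lem:continuity}
If $R$ is $p$-complete, then $\sfP(R)\simeq\lim_m\sfP(R/p^m)$.
\end{lemma}
\begin{proof}
The stacks $R^{\Prism}$ and $R^{\cN}$, from which $R^{\syn}$ is glued, parameterize maps from $R$ to the values of certain ring stacks. These values are $p$-nilpotent rings \cite[\S\S5.1, 5.3]{Bh}. By (C1), the two stacks are the colimits of those attached to the $R/p^m$. So perfect $F$-gauges over $R$ are compatible systems over the $R/p^m$, and the conditions on weights and Tor amplitude match.

It remains to see that a compatible system $(\cM_m)$ in $\sfP$ is killed by a power of $p$. The orders of the associated group schemes do not depend on $m$, so one power $p^a$ kills every $\bar\cM_m$. By Lemma \ref{lem:lifting}(4) and the Milnor sequence, $p^{6a}$ kills $\pi_0\lim_m\RHom(\cM_m,\cM_m)$.
\end{proof}

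\begin{construction}[\'Etale realization]
Let $R$ be any ring, and let $R^c$ be the classical $p$-adic completion of $\bar R$. The map $\pi_0\hat R\to R^c$ is surjective with nilpotent kernel, so $\Loc(\hat R[1/p])\simeq\Loc(R^c[1/p])$. The functor used in Definition \ref{def:globalP} is
\[
\sfP(\hat R)\to\sfP(R^c)\xrightarrow{T_{\et}}\Loc(R^c[1/p])\simeq\Loc(\hat R[1/p]),
\]
where $T_{\et}$ is the \'etale realization of \cite[\S6.3]{Bh}. By \cite[Proposition 8.1.8]{MM}, $T_{\et}$ canonically sends an object of $\sfP(R^c)$ to the generic fiber of the associated group scheme. A sequence in $\sfP(R)$ is \textbf{exact} if it gives a fiber sequence of $F$-gauges and a short exact sequence of local systems.
\end{construction}

\begin{theorem}\label{thm:global}
For every ring $R$ there is a natural equivalence $\cG:\sfP(R)\xrightarrow{\simeq}\FFGt(R)$ that preserves and reflects exactness.
\end{theorem}
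\begin{proof}
Theorem \ref{thm:nilpotent} and Lemmas \ref{lem:gluing} and \ref{lem:continuity} give $\sfP(\hat R)\simeq\FFGt(\hat R)$. Over $R^c$ this is the equivalence of \cite{MM}, as one checks on the discrete quotients $R^c/p^mR^c$.

If $p$ is invertible in a ring $S$, then the objects of $\FFGt(S)$ are finite \'etale. Families of finite \'etale schemes are preserved by $T$, and are the same over $S$ and over $\bar S$. So $\FFGt(S)\simeq\FFG(\bar S)\simeq\Loc(S)$.

By the construction above, these equivalences identify the \'etale realization with base change from $\hat R$ to $\hat R[1/p]$. So the fiber product in Definition \ref{def:globalP} is the one in Lemma \ref{lem:gluing}. Finally, exactness of a complex of finite locally free group schemes can be checked at closed points, and each closed point lies over $R/p$ or over $R[1/p]$.
\end{proof}

\section{Abelian group objects}

Throughout this section, $k$ is an algebraically closed field of characteristic $p$.

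\subsection{Extensions by the additive group}

The next lemma belongs to Breen's theory \cite{Br69,Br78}. We include a proof of the precise form that we need.

\begin{lemma}\label{lem:breen}
Let $G\in\FFG(k)$.
\begin{enumerate}
\item There is a natural isomorphism $\Ext^1_{\Z}(G,\Ga)\simeq H^1(\Lie(G^*))$.
\item $\Ext^i_{\Z}(G,\Ga)=0$ for $2\le i\le2p-3$.
\item $\Ext^{2p-2}_{\Z}(\alpha_p,\Ga)\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (1) is Grothendieck's duality formula \cite[Chapter II, \S14]{MaMe}. For the others we work in presheaves on finite $k$-schemes, and compare with Ext over the sphere spectrum $\Sph$. The fiber of $\Z\otimes_{\Sph}G\to G$ is $(\Z/\Sph)\otimes_{\Sph}G$ as a presheaf of spectra. The first $p$-torsion in the stable stems is $\Z/p$ in degree $2p-3$. So this fiber is $(2p-2)$-connective, with $\pi_{2p-2}=G/pG$. Hence $\Ext^i_{\Z}(G,\Ga)=\Ext^i_{\Sph}(G,\Ga)$ for $i<2p-2$, and there is a natural $k$-linear exact sequence
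\begin{equation}\label{eqn:sphere}
0\to\Ext^{2p-2}_{\Z}(G,\Ga)\to\Ext^{2p-2}_{\Sph}(G,\Ga)\to\Hom(G,\Ga).
\end{equation}

For an augmented $k$-algebra $P$, let $t(P)$ be the colimit over $m$ of the reduced $m$-fold bar constructions of $P$, shifted by $-m$. This is topological Andr\'e--Quillen homology with coefficients in $k$. It preserves pushouts, and it depends only on the local ring at the augmentation. As a presheaf of spectra, $G=\colim_m\Sigma^{-m}\Sigma^\infty B^mG$. So $\Ext^i_{\Sph}(G,\Ga)$ is dual to $\pi_it(k[G])$, where $k[G]=\cO(G^*)$.

The iterated bar constructions of the group algebra $k[\Z]$ compute the homology of the spaces $K(\Z,m)$. Thus $t(k[x])\simeq t(k[\Z])\simeq k\otimes_{\Sph}\Z$. Its homotopy is $k$ in degrees $0$ and $2p-2$, and vanishes in between. The local ring of $G^*$ at the identity is a complete intersection. So $t(k[G])$ is the cofiber of a map between finite sums of copies of $k\otimes_{\Sph}\Z$, and (2) follows.

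For $G=\alpha_p$ we have $k[G]=k[x]/(x^p)$. The action of $k^\times$ on $\alpha_p$ corresponds to the grading in which $x$ has weight $1$. The weights of $t(k[x])$ are positive, and its weight $1$ part is $k$ in degree $0$. So the line $\pi_{2p-2}t(k[x])$ has some weight $w>1$. The map $t(k[y])\to t(k[x])$ given by $y\mapsto x^p$ vanishes on $\pi_{2p-2}$, because $pw\ne w$. Therefore $\pi_{2p-2}t(k[G])$ has a nonzero part of weight $w$. On the other hand, $\Hom(G,\Ga)$ is dual to $\pi_0t(k[G])$, which has weight $1$. So the last map in \eqref{eqn:sphere} is not injective, which proves (3).
\end{proof}

\subsection{The exact range}

\begin{theorem}\label{thm:ab}
The functor $\cG^{\mathrm{ab}}$ is an equivalence over every $(2p-4)$-truncated $p$-nilpotent ring, and is fully faithful over every $(2p-3)$-truncated one. It is not essentially surjective over $k\oplus k[2p-3]$, and it is not full over $k\oplus k[2p-2]$.
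\end{theorem}
\begin{proof}
Put $c=2p-2$. By (1) and (2) of Lemma \ref{lem:breen}, the hypothesis of Lemma \ref{lem:rigidity} holds for $\Lambda=\lambda$. So the first sentence follows from Lemma \ref{lem:postnikov}.

Now take $G=H=\alpha_p$, so that $\Lie(G^*)\simeq\Lie(H)\simeq k\oplus k[-1]$. The source of $H^c(\theta^\vee)$ has dimension $0$ if $p>2$, and dimension $1$ if $p=2$. Its target is $\Ext^c_{\Z}(\alpha_p,\Ga)\oplus\Ext^{c-1}_{\Z}(\alpha_p,\Ga)$. By Lemma \ref{lem:breen}, this has dimension at least $1$, and at least $2$ if $p=2$. So $H^c(\theta^\vee)$ is not surjective. A class outside its image is an endomorphism $e$ of $\alpha_p$ over $S_c=k\oplus k[c]$ that reduces to $0$ and is not in the image of $\cG^{\mathrm{ab}}$. Thus $\cG^{\mathrm{ab}}$ is not full over $S_c$.

The automorphism $1+e$ is not in the image either. Since $k\oplus k[c-1]=k\times_{S_c}k$, gluing two copies of $\alpha_p$ along $1+e$ gives an object of $\FFGa(k\oplus k[c-1])$. Suppose that this object came from an $F$-gauge. Then we would have $1+e=a\circ\cG^{\mathrm{ab}}(v)\circ b$, for an isomorphism $v$ of $F$-gauges over $S_c$ and isomorphisms $a,b$ of group schemes over $k$. Both $a$ and $b$ come from $F$-gauges by Theorem \ref{thm:MM}. So $1+e$ would as well, which is a contradiction.
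\end{proof}

\end{document}
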